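\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{CG}{Condition (G)}
\newtheorem*{CLB}{Condition (LB$_0$)}
\newtheorem*{CWE}{Condition (WE)}
\newtheorem*{CAC}{Condition (AC)}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lt}{{}^t\!L}
\newcommand{\Tt}{{}^tT}
\newcommand{\LB}{\textup{(LB$_0$)}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Stability of bounds for Green's matrix]{Global bounds for Green's matrix of elliptic systems and their stability in arbitrary open sets}
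\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bound $\abs{G(x,y)}\le C\abs{x-y}^{2-n}$ for the Green's matrix of a divergence form elliptic system with bounded measurable coefficients in an arbitrary open subset of $\bR^n$, $n\ge3$. Kang and Kim showed that it is equivalent to a local boundedness estimate, provided that solutions are H\"older continuous in the interior. We remove this proviso, and we give a system that satisfies the bound and has a discontinuous solution. Our main result determines when the bound survives all small real $L^\infty$ perturbations of the coefficients: this happens if and only if solutions satisfy a weighted energy inequality. Nothing is assumed about the boundary. A stable bound improves itself by factors that decay exponentially in the Wiener integrals at $x$ and $y$.
\end{abstract}
\maketitle

\section{Introduction}

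Let $\Omega$ be an open subset of $\bR^n$, $n\ge3$. We study the Dirichlet problem in $\Omega$ for the operator
\[
Lu=-\dv(A\,Du),\qquad u=(u^1,\dots,u^m).
\]
Here $A(x)$ is a linear map of $\bR^{m\times n}$, measurable in $x\in\bR^n$ and not necessarily symmetric. For some $\nu\in(0,1]$ it satisfies
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\nu\abs\xi^2,\qquad \abs{A(x)\xi}\le\nu^{-1}\abs\xi .
\end{equation}

For a single equation, the Green's function obeys
\begin{equation}\label{bound}
\abs{G(x,y)}\le C\abs{x-y}^{2-n},
\end{equation}
by \cite{LSW,GW}. For systems, solutions can be unbounded \cite{DG}, and \eqref{bound} can fail. Dolzmann and M\"uller \cite{DM} proved \eqref{bound} in bounded $C^1$ domains for continuous or VMO coefficients. Hofmann and Kim \cite{HK} constructed the Green's matrix in any domain under an interior H\"older estimate (IH) for $L$ and its adjoint; see \cite{DHM} for operators with lower order terms. Kang and Kim \cite{KK} introduced a local boundedness estimate (LB) up to the boundary for the inhomogeneous system. They proved that (LB) implies \eqref{bound} if the Green's matrix exists, and that under (IH) the two are equivalent. From a H\"older estimate (LH) up to the boundary they also obtained power decay of $G$ near $\partial\Omega$. Later, Conlon, Giunti and Otto \cite{CGO} constructed the Green's matrix of a general system for almost every pole, and Giunti and Otto \cite{GO} estimated the set of exceptional poles.

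Our first aim is to free the theorem of \cite{KK} from (IH). Theorem~\ref{thm1} says that local boundedness for the homogeneous system is equivalent to the existence, for every pole, of a Green's matrix satisfying \eqref{bound}. This covers new operators, because \eqref{bound} does not imply (IH) (Theorem~\ref{thm3}).

Our main aim is to decide when \eqref{bound} is stable under small $L^\infty$ perturbations of $A$. The known stability results are sufficient conditions that pass through H\"older continuity. They go back to Auscher \cite{Au} and to Auscher and Tchamitchian \cite{AT}; see also \cite{HK,KK}. B\"ohnlein, Ciani and Egert \cite{BCE} treat open sets whose complement is uniformly fat in capacity. In a general open set, H\"older continuity up to the boundary fails even for the Laplacian. Theorem~\ref{thm2} gives a condition that is both necessary and sufficient in every open set. It is the inequality
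\[
\abs{u(x)}^2+\int_{B_{R/2}(x)}\frac{\abs{Du(z)}^2}{\abs{z-x}^{n-2}}\,dz\le C\fint_{B_R(x)}\abs u^2
\]
for solutions of $L$ and of its adjoint that vanish on the boundary. Inequalities of this kind are the tool of Maz'ya's method of weighted positivity \cite{Ma2,LM}. We find that stability of \eqref{bound} forces one. For uniformly fat complements the inequality turns out to be equivalent to (LH).

The proofs use several known ideas. The duality argument for Theorem~\ref{thm1} comes from \cite{HK,KK}. Sufficiency in Theorem~\ref{thm2} follows Campanato's comparison scheme, and the new point is an error estimate that is linear in the capacity. For necessity we perturb $A$ in many disjoint annuli, so that each annulus increases the solution at the center. This is in the spirit of the strict monotonicity of the joint spectral radius \cite{Wi}. Analytic dependence on the coefficients, used for another purpose in \cite{BE}, lets us test with large perturbations.

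Section~\ref{pre} fixes notation, Section~\ref{main} states the theorems, and Section~\ref{app} draws consequences. The proofs occupy Section~\ref{proofs}, except for one lemma in the Appendix. Like \cite{KK}, we do not consider $n=2$.

\section{Notations and Definitions}\label{pre}

We write $2^*=2n/(n-2)$, $d_x=\dist(x,\bR^n\setminus\Omega)$ and $\norm u_{Y^{1,2}}=\norm u_{L^{2^*}}+\norm{Du}_{L^2}$. Let $Y_0^{1,2}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in this norm, and let $V=Y^{1,2}_0(\Omega)^m$. Its elements are extended by zero to $\bR^n$. We set $a(u,v)=\int A\,Du\cdot Dv$. The adjoint $\Lt$ has the transposed coefficients. Objects associated with another tensor $A'$ are written $L'$, $a'$, and so on. The norm $\norm A_\infty$ is the essential supremum of the operator norm.

For $f\in L^{2n/(n+2)}$ and $F\in L^2$, let $T(f,F)$ be the element $u\in V$ such that $a(u,\phi)=\int (f\cdot\phi+F\cdot D\phi)$ for all $\phi\in V$. Define $\Tt$ in the same way from $\Lt$. Then
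\begin{equation}\label{dual}
\int (g\cdot u+H\cdot Du)=\int (f\cdot\phi+F\cdot D\phi)\quad\text{if } u=T(f,F),\ \phi=\Tt(g,H).
\end{equation}
For a cut-off function $\eta$, the expression
\[
[u,w]_\eta:=a(\eta u,w)-a(u,\eta w)=\int A(u\otimes D\eta)\cdot Dw-A\,Du\cdot(w\otimes D\eta)
\]
involves $u$ and $w$ only where $D\eta\ne0$.

\begin{definition}
Let $B\subset\bR^n$ be any ball. A function $u\in W^{1,2}(B)^m$ is a \emph{solution of $L$ in $B$} if $\eta u\in V$ for all $\eta\in C_c^\infty(B)$, and $a(u,\phi)=0$ for all $\phi\in V$ with compact support in $B$.
\end{definition}

Thus the zero boundary condition is part of the definition. We measure functions by
\[
M(x,r;u)=\fint_{B_r(x)}\abs u,\qquad E(x,r;u)=r\fint_{B_r(x)}\abs{Du},
\]
and omit $x$ or $u$ when they are clear. The inequalities of Caccioppoli and Sobolev and the usual interpolation argument give, for any solution in $B_r$ and $0<\vartheta<1$,
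\begin{equation}\label{cacc}
\fint_{B_{\vartheta r}}\bigl(\abs u^2+r^2\abs{Du}^2\bigr)\le C_\vartheta M(r)^2 .
\end{equation}
If $v$ is a solution of $L'$ in $B$, then
\begin{equation}\label{repl}
u=v+T\bigl(0,1_B(A'-A)Dv\bigr)
\end{equation}
is a solution of $L$ in $B$, and $\norm{u-v}_{Y^{1,2}}\le C\norm{(A'-A)Dv}_{L^2(B)}$.

\begin{definition}\label{defG}
Following \cite{KK}, a matrix function $G(x,y)$ is a \emph{Green's matrix} of $L$ if:
\begin{enumerate}
\item[i)] for each $y\in\Omega$, $G(\cdot,y)\in W^{1,1}_{loc}(\Omega)$ and $LG(\cdot,y)=\delta_yI$;
\item[ii)] for each $y\in\Omega$ and each $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $y$, the columns of $(1-\eta)G(\cdot,y)$ lie in $V$;
\item[iii)] for each bounded $g$ with bounded support, $\Tt(g,0)(y)=\int_\Omega G(x,y)^Tg(x)\,dx$ for a.e.\ $y\in\Omega$.
\end{enumerate}
\end{definition}

With $\operatorname{cap}$ the Newtonian capacity, put
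\[
\gamma(x,r)=r^{2-n}\operatorname{cap}\bigl(\overline{B_r(x)}\setminus\Omega\bigr),\qquad
W(x;r,R)=\int_r^R\gamma(x,s)\,\frac{ds}s .
\]
Clearly $\gamma\le C$, and $\gamma(r)\le(s/r)^{n-2}\gamma(s)$ for $r\le s$. We use the following classical facts; see \cite{Ma1,HKM}. First, Maz'ya's inequality states that
\begin{equation}\label{maz}
\gamma(r)\fint_{B_r}\abs u^2\le Cr^2\fint_{B_r}\abs{Du}^2,\qquad u\in V.
\end{equation}
Second, the capacitary potential $P\in Y_0^{1,2}(\bR^n)$ of $\overline{B_1}\setminus\Omega$ is superharmonic, $0\le P\le1$, and $\eta(1-P)\in Y_0^{1,2}(\Omega)$ for $\eta\in C_c^\infty(B_1)$. Moreover,
\begin{equation}\label{level}
\int\abs{DP}^2=\gamma(1),\qquad \int_{\{P<t\}}\abs{DP}^2=t\,\gamma(1)\quad(0<t\le1).
\end{equation}
Third, Wiener's estimate holds:
\begin{equation}\label{wiener}
1-P(y)\le e^{-cW(y;0,1/16)}\quad\text{for a.e. }y\in B_{15/16}.
\end{equation}
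To recall why, let $\pi(s)$ be the infimum of $P$ on $B_s(y)$, $s\le1/16$. The potential of $\overline{B_s(y)}\setminus\Omega$ relative to $B_{2s}(y)$ is at least $c\gamma(y,s)$ on $B_s(y)$. By comparison, $1-\pi(s)\le(1-c\gamma(y,s))(1-\pi(2s))$, and one iterates.

\section{Main results}\label{main}

Fix $R_{max}\in(0,\infty]$. Each condition on solutions is required in all balls $B_R=B_R(x)$ with $x\in\bR^n$ and $R<R_{max}$, for all solutions $u$ in $B_R$ of $L$ \emph{and} of $\Lt$, with one constant $N\ge1$.

\begin{CG}
$L$ has a Green's matrix such that $\abs{G(x,y)}\le C_0\abs{x-y}^{2-n}$ for every $y\in\Omega$ and a.e.\ $x\in\Omega$ with $\abs{x-y}<R_{max}$.
\end{CG}

\begin{CLB}
$\norm u_{L^\infty(B_{R/2})}\le N\,M(R;u)$.
\end{CLB}

\begin{remark}\label{cover}
By covering, \LB{} persists with a larger constant when $R_{max}$ is multiplied by a fixed number, or when $B_{R/2}$ is replaced by $B_{\vartheta R}$ with $\vartheta<1$. With \eqref{cacc} it gives
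\begin{equation}\label{mono}
M(r)\le CM(R)\quad(r\le R),\qquad E(r)\le CM(R)\quad(r\le R/2).
\end{equation}
By \eqref{cacc}, $M(R)$ may be replaced by the $L^2$ average in all our conditions. So \LB{} is the case $f=0$ of the condition (LB) of \cite{KK}. That condition concerns solutions of $Lu=f$ and $\Lt u=f$, and has the extra term $NR^2\norm f_{L^\infty}$ on the right.
\end{remark}

\begin{theorem}\label{thm1}
For every open set $\Omega$ and every $A$ satisfying \eqref{ell}, the conditions \LB, \textup{(LB)} and \textup{(G)} are equivalent. Their constants depend only on one another and on $n,m,\nu$. When they hold, $\norm{G(\cdot,y)}_{Y^{1,2}(\Omega\setminus B_r(y))}\le Cr^{1-n/2}$ for all $y\in\Omega$ and $r<R_{max}$.
\end{theorem}

The next two conditions are stronger than \LB.

\begin{CWE}
$\displaystyle\norm u^2_{L^\infty(B_{R/2})}+\int_{B_{R/2}(x)}\frac{\abs{Du(z)}^2}{\abs{z-x}^{n-2}}\,dz\le N^2M(R;u)^2$.
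\end{CWE}

\begin{CAC}
$\displaystyle\sum_{k\ge1}E(2^{-k}R;u)\le N\,M(R;u)$.
\end{CAC}

Consider the series of differences of consecutive dyadic averages of $u$ about $x$. Condition \LB{} bounds its partial sums, whereas (AC) makes it converge absolutely.

\begin{theorem}\label{thm2}
For every open set $\Omega$ and every $A$ satisfying \eqref{ell}, the following are equivalent.
\begin{enumerate}
\item[(a)] There is $\epsilon\in(0,\nu)$ such that every $L'$ with $\norm{A'-A}_\infty\le\epsilon$ satisfies \textup{(G)}, with a constant that may depend on $L'$.
\item[(b)] $L$ satisfies \textup{(WE)}.
\item[(c)] $L$ satisfies \textup{(AC)}.
\end{enumerate}
If \textup{(WE)} holds, there are $\epsilon,c,C>0$, depending only on $n,m,\nu,N$, such that the following is true whenever $\norm{A'-A}_\infty\le\epsilon$. The operator $L'$ satisfies \textup{(WE)} with constant $C$. Solutions of $L'$ and of its adjoint in $B_R(x)$, $R<R_{max}$, satisfy
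\begin{equation}\label{W}
M(x,r)\le Ce^{-cW(x;r,R)}M(x,R),\qquad 0<r\le R.
\end{equation}
Finally, for $y\in\Omega$ and a.e.\ $x\in\Omega$ with $\abs{x-y}<R_{max}$,
\begin{equation}\label{GW}
\abs{G'(x,y)}\le C\abs{x-y}^{2-n}\exp\bigl(-cW(x;0,\abs{x-y})-cW(y;0,\abs{x-y})\bigr).
\end{equation}
\end{theorem}

The two theorems describe different classes of operators.

\begin{theorem}\label{thm3}
Let $\Omega=\bR^n$, $m=n\ge3$ and $R_{max}=\infty$. There is a symmetric operator $L$ that satisfies \textup{(G)} and has $x/\abs x$ as a solution. It satisfies neither \textup{(IH)} nor \textup{(WE)}, so arbitrarily small perturbations of it violate \textup{(G)}.
\end{theorem}

\section{Applications of Main Results}\label{app}

Put $e(r)=r\bigl(\fint_{B_r}\abs{Du}^2\bigr)^{1/2}$. The condition (LH) of \cite{KK} says that, for some $\mu>0$, solutions of $L$ and $\Lt$ in $B_R(x)$ with $x\in\Omega$ and $R<R_{max}$ satisfy
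\[
e(r)\le C(r/s)^\mu e(s),\qquad 0<r<s\le R.
\]
The condition (IH) is the same for balls contained in $\Omega$.

\subsection{Interior regularity}

\begin{corollary}\label{cor1}
In any open set, statement \textup{(a)} of Theorem~\ref{thm2} implies \textup{(IH)}.
\end{corollary}

\begin{proof}
If $B_s\subset\Omega$, we may subtract constants from a solution. By Poincar\'e's inequality, \eqref{mono} and (AC) then give $E(r)\le CE(r')$ for $r\le r'\le s$, and $\sum_kE(2^{-k}s)\le CE(s)$. Hence $E(2^{-k}s)\le CE(s)/k$. Fixing a large $k$ and iterating, we get power decay of $E$. Finally, $e(r/2)\le CE(r)\le Ce(r)$ by \eqref{cacc}.
\end{proof}

\subsection{Uniformly fat complements}
Suppose that
\begin{equation}\label{fat}
\gamma(x,r)\ge c_0>0\quad\text{for all }x\in\partial\Omega,\ r<R_{max}.
\end{equation}
This includes $\Omega=\bR^n$ and the measure density condition (S) of \cite{KK}.

\begin{corollary}\label{cor2}
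Under \eqref{fat}, statement \textup{(a)} of Theorem~\ref{thm2} is equivalent to \textup{(LH)}. It implies that, for some $\mu>0$ and $\abs{x-y}<R_{max}$,
\[
\abs{G(x,y)}\le C\min(d_x,\abs{x-y})^\mu\min(d_y,\abs{x-y})^\mu\abs{x-y}^{2-n-2\mu}.
\]
\end{corollary}

\begin{proof}
A ball that meets $\Omega$ lies in a ball of three times the radius centered in $\Omega$. So (LH) and \eqref{cacc} give $E(r)\le C(r/R)^\mu M(R)$ for $r\le R/2$ and every center. This implies (AC).

Conversely, assume (a) and let $x\in\Omega$. By \eqref{fat}, $\gamma(x,r)\ge c$ for $2d_x\le r<R_{max}$. Thus \eqref{GW} gives the stated bound. For $2d_x\le r\le s/2$, the estimates \eqref{cacc}, \eqref{W} and \eqref{maz} give
\[
e(r)\le CM(2r)\le C(r/s)^\mu M(s)\le C(r/s)^\mu e(s).
\]
Corollary~\ref{cor1} covers the radii below $d_x$, and (LH) follows.
\end{proof}

So the boundary decay that \cite{KK} derives from (LH) already follows from the plain bound \eqref{bound} for the neighbors of $L$.

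\begin{remark}
The hypothesis \eqref{fat} cannot be dropped from Corollary~\ref{cor2}. For the Laplacian, $\Delta\abs u^2\ge2\abs{Du}^2$ holds across $\partial\Omega$, which gives (WE) in every open set. But (LH) fails at the tip of a Lebesgue spine.
\end{remark}

\section{Proofs of Main Theorems}\label{proofs}

Throughout, $q=2n$ and $p=q/(q-1)$. All statements are invariant under translations and dilations, so we often work in $B_1=B_1(0)$. Constants depend on $n,m,\nu$ and on the constants in the conditions being assumed.

\subsection{Proof of Theorem~\ref{thm1}}

\begin{lemma}\label{inh}
Assume \LB{} for radii up to $1$. Let $f,F$ vanish outside $B_1$, with $\norm f_{L^q}+\norm F_{L^q}\le1$, and let $\phi=T(f,F)$ or $\phi=\Tt(f,F)$. Then $\norm\phi_{L^\infty(B_2)}\le C$, and
\begin{equation}\label{mult}
\norm{\psi D\phi}_{L^2}\le C\norm{D\psi}_{L^2}\quad\text{for all }\psi\in W_0^{1,2}(B_2).
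\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in B_2$ and $k\ge1$. Split the data into their parts on $B_{2^{-k}}(y)$ and on the annuli $B_{2^{1-j}}(y)\setminus B_{2^{-j}}(y)$, $-1\le j\le k$. The part $\phi_j$ of $\phi$ that comes from the $j$th annulus is a solution in $B_{2^{-j}}(y)$. The energy estimate and H\"older's inequality give $\norm{\phi_j}_{L^{2^*}}\le C2^{-j(n-1)/2}$. By \eqref{mono},
\[
M(y,2^{-k};\phi_j)\le CM(y,2^{-j};\phi_j)\le C2^{-j/2}.
\]
The central part is likewise at most $C2^{-k/2}$ in average. Summing and letting $k\to\infty$, we obtain the first bound.

For smooth $\psi$, test the equation with $\psi^2\phi$. Since $\phi$ is bounded, this gives
\[
\int\psi^2\abs{D\phi}^2\le C\int\abs{D\psi}^2+C\int\psi^2(\abs f+\abs F^2).
\]
The inequalities of H\"older and Sobolev yield \eqref{mult}, and general $\psi$ follow by density.
\end{proof}

\emph{\LB{} is equivalent to \textup{(LB)}.} One direction is Remark~\ref{cover}. For the other, subtract $T(1_{B_R}f,0)$ from a solution of $Lu=f$ and use Lemma~\ref{inh}. The adjoint is treated in the same way.

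\emph{\LB{} implies \textup{(G)}.} Fix $y\in\Omega$. For $\rho<d_y$, let $G^\rho$ be the matrix with columns $T(\abs{B_\rho}^{-1}1_{B_\rho(y)}e_i,0)$, where $e_1,\dots,e_m$ is the standard basis. By \eqref{dual},
\begin{equation}\label{avg}
\int \bigl(g\cdot G^\rho e_i+H\cdot DG^\rho e_i\bigr)=\fint_{B_\rho(y)}\phi^i,\qquad \phi=\Tt(g,H).
\end{equation}
Let $2\rho\le r<R_{max}$. If $g$ and $H$ vanish in $B_r(y)$, then $\phi$ is a solution of $\Lt$ there. The right side of \eqref{avg} is then at most $CM(y,r;\phi)\le Cr^{1-n/2}\norm\phi_{L^{2^*}}$. By duality,
\begin{equation}\label{ext}
\norm{G^\rho}_{Y^{1,2}(\bR^n\setminus B_r(y))}\le Cr^{1-n/2}.
\end{equation}
By \eqref{avg} and Lemma~\ref{inh}, $G^\rho$ is also bounded in $W^{1,p}(B_r(y))$, uniformly in $\rho$.

Let $G(\cdot,y)$ be a weak limit in these spaces along some sequence $\rho\to0$. The sequence may depend on $y$. Properties i) and ii) of Definition~\ref{defG} and the bound \eqref{ext} pass to the limit. By \eqref{avg}, iii) holds at every Lebesgue point of $\Tt(g,0)$, whichever sequence was chosen. For $r=\abs{x-y}/2$, the columns of $G(\cdot,y)$ are solutions in $B_r(x)$. So \LB{} and \eqref{ext} bound them by $Cr^{2-n}$ in $B_{r/2}(x)$.

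\begin{remark}\label{improve}
If \eqref{W} holds for $L$ and $\Lt$, we may use it in place of \LB{} in this argument. It is applied first at $y$, where $W(y;\rho,r)=W(y;0,r)$ because $\rho<d_y$, and then at a Lebesgue point $x$ of $G(\cdot,y)$. The result is \eqref{GW} for $G$.
\end{remark}

\emph{\textup{(G)} implies \LB.} Let $B$ be a ball of radius less than $R_{max}/2$, and scale it to $B_1$. For bounded $f,g$ supported in $B_1$, property iii) and \eqref{dual} give
\[
\Bigl|\int g\cdot T(f,0)\Bigr|=\Bigl|\int f\cdot\Tt(g,0)\Bigr|\le C_0\iint\frac{\abs{g(x)}\abs{f(y)}}{\abs{x-y}^{n-2}}\,dx\,dy .
\]
This is symmetric in $L$ and $\Lt$, so it suffices to treat a solution $u$ of $L$ in $B_1$. Let $g$ be supported in $B_{1/2}$ and put $w=\Tt(g,0)$. Then $\abs w\le C\norm g_{L^1}$ in $B_1\setminus B_{3/5}$. Caccioppoli's inequality gives the same bound for the $W^{1,2}$ norm of $w$ on $B_{4/5}\setminus B_{2/3}$. Take $\eta\in C_c^\infty(B_{4/5})$ equal to $1$ on $B_{2/3}$. By \eqref{cacc},
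\[
\Bigl|\int g\cdot u\Bigr|=\abs{a(\eta u,w)}=\abs{[u,w]_\eta}\le C\norm g_{L^1}M(1;u).
\]
Duality and Remark~\ref{cover} complete the proof. \qed

\subsection{Solutions that are close to constants}

Assume \LB{} in this subsection. Constants are not solutions in a ball that meets the complement of $\Omega$. We correct them with an error that is linear in $\gamma=\gamma(1)$.

Let $P$ be the potential from Section~\ref{pre}. Fix $\zeta\in C_c^\infty(B_{7/8})$ equal to $1$ on $B_{3/4}$, and $\zeta_1\in C_c^\infty(B_{15/16})$ equal to $1$ on $B_{7/8}$, both with values in $[0,1]$. For $\xi\in\bR^m$ put
\[
Q=\zeta\,(2P-1)_+,\qquad U\xi=\xi-Q\xi+T\bigl(0,A\,D(Q\xi)\bigr).
\]
Then $U\xi$ is a solution in $B_{3/4}$. Both $Q$ and $DQ$ vanish a.e.\ outside $Z=\{P>1/2\}\cap B_{7/8}$. By Sobolev's inequality, $\norm{DQ}_{L^2}\le C\gamma^{1/2}$ and $\abs Z\le C\gamma^{n/(n-2)}$.

\begin{lemma}\label{Ulem}
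We have $\norm{U\xi-\xi}_{W^{1,p}(B_1)}\le C\gamma\abs\xi$. Moreover, every solution in $B_r$ satisfies
\begin{align}
r\Bigl(\fint_{B_{r/2}}\abs{Du}^p\Bigr)^{1/p}&\le C\bigl(E(r)+\gamma(r)M(r)\bigr),\label{RH}\\
E(s)&\le CE(r)+C(r/s)^{n-1}\gamma(r)M(r)\quad(s\le r/4),\label{down}\\
\gamma(r/2)M(r/2)&\le CE(r).\label{low}
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality gives $\norm Q_{W^{1,p}}\le C\gamma^{1/2}\abs Z^{(n-1)/(2n)}\le C\gamma$. Let $\phi=\Tt(g,H)$ with data as in Lemma~\ref{inh}. Taking $\psi=2\zeta_1P$ in \eqref{mult}, we get
\begin{equation}\label{Zest}
\norm{D\phi}_{L^2(Z)}\le C\gamma^{1/2}.
\end{equation}
By \eqref{dual}, the pairing of $T(0,A\,D(Q\xi))$ with $(g,H)$ equals $\int A\,D(Q\xi)\cdot D\phi$, which is at most $C\gamma\abs\xi$. This proves the first claim.

Now let $r=1$, and let $\xi$ be the mean of $u$ over $B_1$. Write
\begin{equation}\label{split}
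u=U\xi+u^0,\qquad M(3/4;u^0)\le C(n)E(1;u)+C\gamma M(1;u).
\end{equation}
The estimate follows from Poincar\'e's inequality and the first claim. Since $u^0$ is a solution in $B_{3/4}$, \eqref{cacc} gives \eqref{RH}, and \eqref{mono} gives \eqref{down}.

Testing the equation with $\eta u$, where $\eta$ is a cut-off function, we obtain
\begin{equation}\label{L1cacc}
\int_{B_{1/2}}\abs{Du}^2\le CE(1)\norm u_{L^\infty(B_{3/4})}.
\end{equation}
By \eqref{maz}, \LB{} and Poincar\'e's inequality, it follows that
\[
\gamma(1/2)M(1/2)^2\le CE(1)\bigl(M(1/2)+E(1)\bigr).
\]
Since $\gamma\le C$, this implies \eqref{low}.
\end{proof}

We say that $(\mathrm H_\kappa)$ holds if there are $\theta\in(0,1/4]$ and $\delta>0$ such that
\[
E(\theta r)\le\kappa M(r)\quad\text{for all solutions in balls $B_r$ with }\gamma(r)\le\delta .
\]

\begin{lemma}\label{Dlem}
There is $\kappa_0=\kappa_0(n)$ such that \LB{} and $(\mathrm H_{\kappa_0})$ imply, for some $\theta\in(0,1/4)$ and all solutions in $B_r$,
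\begin{equation}\label{D}
E(\theta r)\le\tfrac12E(r)+C\gamma(r)M(r).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=1$, and let $\theta$ be $3/4$ of the number in $(\mathrm H_{\kappa_0})$. Take $\kappa_0=1/(2C(n))$, with $C(n)$ from \eqref{split}. If $\gamma(3/4)\le\delta$, apply $(\mathrm H_{\kappa_0})$ to $u^0$ and Lemma~\ref{Ulem} to $U\xi$. Otherwise $\gamma(1)\ge c\delta$, and \eqref{D} follows from $E(\theta)\le CM(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}: (b) is equivalent to (c)}

\begin{lemma}\label{cycle}
Conditions \textup{(WE)} and \textup{(AC)} are equivalent. They hold if and only if $L$ and $\Lt$ satisfy \LB, $(\mathrm H_\kappa)$ for every $\kappa>0$, and the following property:
\begin{equation}\label{half}
\text{there is $\Lambda_0$ such that } M(r)\le\tfrac12M(R)\text{ whenever }W(r,R)\ge\Lambda_0 .
\end{equation}
They also imply \eqref{W}. All implications are quantitative.
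\end{lemma}

\begin{proof}
Let $R=1$ and $M(1)=1$. If (AC) holds, telescoping the averages of $u$ gives \LB. Summing \eqref{L1cacc} over dyadic scales then gives (WE).

Assume (WE), so that $\int_0^{1/2}e(s)^2\,ds/s\le C$. For small $\theta$, some $r\in(4\theta,1/2)$ has $E(r)^2\le C/\abs{\log\theta}$. By \eqref{down},
\[
E(\theta)\le C\abs{\log\theta}^{-1/2}+C_\theta\gamma(1),
\]
which gives $(\mathrm H_\kappa)$. By \eqref{mono} and \eqref{maz}, $\gamma(s)M(r)^2\le Ce(s)^2$ for $r\le s\le1/2$. Hence $M(r)^2W(r,1/2)\le C$, which gives \eqref{half}.

Finally, assume \LB, $(\mathrm H_{\kappa_0})$ and \eqref{half}. Divide $(r,R)$ into intervals on which the Wiener integral equals $\Lambda_0$, with one remainder. Then \eqref{half} and \eqref{mono} give \eqref{W}. Put $r_j=\theta^j/2$ and sum \eqref{D}:
\[
\sum_jE(r_j)\le C+C\sum_j\gamma(r_j)e^{-cW(r_j,1)}\le C .
\]
The last step uses $\gamma(r_j)\le CW(r_j,2r_j)$. This is (AC).
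\end{proof}

\subsection{Proof of Theorem~\ref{thm2}: sufficiency}

The error in the next lemma is measured against $E$, which can be much smaller than both $M$ and $e$.

\begin{lemma}\label{comp}
Suppose that $L$, $L'$ and their adjoints satisfy \LB{} and \eqref{D} in all balls of radius at most $r$. For every $\kappa>0$ there is $\epsilon>0$, depending only on $\kappa$ and the constants in these conditions, with the following property. If $\norm{A'-A}_\infty\le\epsilon$ and $v$ is a solution of $L'$ in $B_r$, then some solution $u$ of $L$ in $B_{r/4}$ satisfies
\begin{equation}\label{approx}
M(r/4;u-v)+E(r/4;u-v)\le\kappa E(r;v).
\end{equation}
If $B_r\subset\Omega$, the hypotheses \LB{} and \eqref{D} are not needed.
\end{lemma}

\begin{proof}
Let $r=2$, and let $o(1)$ denote quantities that tend to zero uniformly as $\epsilon\to0$. We shall prove that
\begin{equation}\label{UU}
\norm{U\xi-U'\xi}_{W^{1,1}(B_1)}\le o(1)\,\gamma\abs\xi .
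\end{equation}
This suffices. Indeed, write $v=U'\xi+v^0$ as in \eqref{split}. By \eqref{low}, both $\gamma\abs\xi$ and $M(3/4;v^0)$ are at most $CE(2;v)$. Let $u^0$ be obtained from $v^0$ by \eqref{repl} in $B_{1/2}$. By \eqref{cacc} and \eqref{UU}, $u=U\xi+u^0$ satisfies \eqref{approx} for small $\epsilon$. If $B_2\subset\Omega$, then $U\xi=U'\xi=\xi$, and only \eqref{cacc} and \eqref{repl} are used.

To prove \eqref{UU}, let $\abs g+\abs H\le1_{B_1}$. Put $\phi=\Tt(g,H)$, $\phi'=\Tt'(g,H)$ and $\Phi=\phi-\phi'$. By \eqref{dual}, the pairing of $U\xi-U'\xi$ with $(g,H)$ is
\[
\int A\,D(Q\xi)\cdot D\phi-A'D(Q\xi)\cdot D\phi' .
\]
In view of \eqref{Zest} for $\phi'$, it is enough to show that
\begin{equation}\label{goal}
\int_Z\abs{D\Phi}^2\le o(1)\,\gamma .
\end{equation}
We have $a(\cdot,\Phi)=(a'-a)(\cdot,\phi')$ on $V$, so $\norm\Phi_{Y^{1,2}}\le C\epsilon$. Also $\abs\Phi\le C$ in $B_2$ by Lemma~\ref{inh}. Hence $\norm\Phi_{L^n(B_1)}=o(1)$.

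We first show that $\Phi$ is small where $P$ is small. Let $y\in B_{15/16}$ and $r_j=\theta^j/32$. In $B_{r_j}(y)$, the function $\phi$ is the sum of a solution of $\Lt$ and of $\Tt(1_{B_{r_j}(y)}g,1_{B_{r_j}(y)}H)$. The latter has $M(y,r_j)+E(y,r_j)\le Cr_j$ by the energy estimate. So \eqref{D} gives
\[
E(y,r_{j+1};\phi)\le\tfrac12E(y,r_j;\phi)+C\gamma(y,r_j)+Cr_j .
\]
Summing, we find at a Lebesgue point $y$ that
\[
\Bigl|\phi(y)-\fint_{B_{r_k}(y)}\phi\Bigr|\le C\sum_{j\ge k}E(y,r_j;\phi)\le C2^{-k}+CW(y;0,1/16).
\]
The same argument applies to $\phi'$. By \eqref{wiener}, the last term is at most $CP(y)$ if $P(y)\le1/2$. The mean of $\Phi$ on $B_{r_k}(y)$ is at most $C_k\epsilon$. Choosing $k$ according to $\epsilon$, and recalling that $\Phi$ is bounded, we conclude that
\begin{equation}\label{fine}
\abs\Phi\le o(1)+CP\quad\text{a.e.\ in }B_{15/16}.
\end{equation}

Now let $0<\tau\le1/4$, $\chi=\min\bigl(1,(P/\tau-1)_+\bigr)$ and $\psi=\zeta_1\chi$. Then $\psi=1$ on $Z$, and $D\chi$ vanishes a.e.\ outside $\{\tau<P<2\tau\}$. By \eqref{level}, $\int\abs{D\chi}^2=\gamma/\tau$. Test the equation for $\Phi$ with $\psi^2\Phi$. Using \eqref{fine}, Sobolev's inequality for $\chi$, and \eqref{mult}, we get
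\begin{align*}
\int_Z\abs{D\Phi}^2&\le C\int\zeta_1^2\abs{D\chi}^2\abs\Phi^2+C\int\chi^2\abs{D\zeta_1}^2\abs\Phi^2+C\epsilon^2\int\psi^2\abs{D\phi'}^2\\
&\le C\frac\gamma\tau\Bigl((\tau+o(1))^2+\norm\Phi_{L^n(B_1)}^2+\epsilon^2\Bigr).
\end{align*}
Taking first $\tau$ and then $\epsilon$ small proves \eqref{goal}.
\end{proof}

Assume now that $L$ satisfies (AC) with constant $N$.

\emph{Step 1: absorption.} Let $v$ be a solution of $L'$ in $B_R$, and suppose that \eqref{approx} is available in $B_r$ for every $r\le R$. Put $r_j=2^{-j}R$ and $E_j=E(r_j;v)$. Let $u_j$ be the approximating solution in $B_{r_{j+2}}$. Then $u_{j+1}-u_j$ is a solution of $L$ in $B_{r_{j+3}}$, with $M(r_{j+3};u_{j+1}-u_j)\le C\kappa E_j$. For $k\ge3$ we write, in $B_{r_k}$,
\[
v=u_0+\sum_{j\le k-4}(u_{j+1}-u_j)+(v-u_{k-3}).
\]
Apply (AC) to $u_0$ and to each difference, and sum over $k\le K$. This gives
\[
\sum_{k=0}^KE_k\le CN\bigl(M(R;v)+E_0\bigr)+CN\kappa\sum_{k=0}^KE_k ,
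\]
where $C$ depends only on $n$. Fix $\kappa=1/(2CN)$ and absorb the last sum. Applying the result in $B_{R/2}$ and using \eqref{cacc}, we see that $v$ satisfies the inequality (AC) with a constant $N_*=C(n,m,\nu)N$. This constant is independent of the constants in Lemma~\ref{comp}.

\emph{Step 2: $(\mathrm H_{\kappa_0})$ is stable.} By Lemma~\ref{cycle}, $L$ satisfies $(\mathrm H_\kappa)$ for every $\kappa$, with some $\theta$ and $\delta$. Let $v$ be a solution of $L'$ in $B_r$ with $\gamma(r/2)\le\delta$. By \eqref{repl} in $B_{r/2}$ and \eqref{cacc},
\[
E(\theta r/2;v)\le(C\kappa+C_\theta\epsilon)M(r;v).
\]
Hence, for small $\epsilon$, all $L'$ with $\norm{A'-A}_\infty\le\epsilon$ satisfy $(\mathrm H_{\kappa_0})$ with the same parameters. So do their adjoints.

\emph{Step 3: induction on the radius.} Let $\norm{A'-A}_\infty\le\epsilon$ and $\rho>0$. Set $A_\rho(x)=A'(x)$ if $d_x>\rho$, and $A_\rho(x)=A(x)$ otherwise. A ball of radius at most $\rho/2$ either lies in $\Omega$ or has $A_\rho=A$ on it. By the last sentence of Lemma~\ref{comp} and Step~1, $L_\rho$ and its adjoint satisfy (AC) with constant $N_*$ for such radii.

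Suppose that they do so for radii up to $R_1$. Then they satisfy \LB{} for radii up to $2R_1$, with constant $CN_*$, by Remark~\ref{cover}. By Step~2 and Lemma~\ref{Dlem}, they satisfy \eqref{D} for these radii, with constants depending only on $n,m,\nu,N$. Choose $\epsilon$ according to Lemma~\ref{comp} for these constants. Then Step~1 gives (AC), with the same constant $N_*$, for radii up to $2R_1$ and below $R_{max}$. The choice of $\epsilon$ does not depend on $R_1$ or $\rho$. So $L_\rho$ satisfies (AC) for all radii below $R_{max}$.

By \eqref{repl} and dominated convergence, every solution of $L'$ in a ball is a $W^{1,2}$ limit of solutions of $L_\rho$ as $\rho\to0$. The same is true for the adjoints. Thus $L'$ satisfies (AC) with constant $N_*$. Lemma~\ref{cycle}, Theorem~\ref{thm1} and Remark~\ref{improve} now give (a) and the quantitative assertions of Theorem~\ref{thm2}. \qed

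\subsection{Proof of Theorem~\ref{thm2}: necessity}

The next lemma produces a gain from one annulus. It assumes nothing about $L$ beyond \eqref{ell}. We write $a_X$ for the form of $A+X$.

\begin{lemma}\label{gain}
Let $0<\lambda<1/4$, $\Lambda\ge1$, $0<\epsilon\le\nu/2$ and $\cR=B_2\setminus B_\lambda$. Let $u,w\in V$. Assume that $u$ is a solution in $B_3$, that $a(\phi,w)=0$ for all $\phi\in V$ vanishing in $B_\lambda$, and that
\[
\norm u_{W^{1,2}(B_3)}+\norm{Dw}_{L^2(\bR^n\setminus B_\lambda)}\le\Lambda,\qquad a(u,w)\ge1/\Lambda .
\]
Suppose that $\abs{Du}\ge b>0$ on a set $S\subset B_1\setminus B_{2\lambda}$ with $\abs S\ge\abs{B_{2\lambda}}$. For $X$ vanishing outside $\cR$, with $A+X$ elliptic, define $w_X\in V$ by $a_X(\cdot,w_X)=a(\cdot,w)$. Then some such $X$ satisfies
\[
\norm X_\infty\le\epsilon,\qquad a(u,w_X)\ge a(u,w)+cb,
\]
where $c=c(n,m,\nu,\lambda,\Lambda,\epsilon)>0$.
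\end{lemma}

\begin{proof}
Note that $b\le C$. Also $\norm{w_X-w}_{Y^{1,2}}\le C$, with a constant depending on the ellipticity of $A+X$. Since $a_X(u,w_X)=a(u,w)$, we have
\begin{equation}\label{var}
a(u,w_X)-a(u,w)=-\int X\,Du\cdot Dw_X .
\end{equation}
Take $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then $a(u,\eta w_X)=0$ and $a((1-\eta)u,w_X)=0$. By Sobolev's inequality outside $B_2$,
\begin{equation}\label{outer}
\abs{a(u,w_X)}=\abs{[u,w_X]_\eta}\le C\norm{Dw_X}_{L^2(\bR^n\setminus B_2)},
\end{equation}
with $C$ independent of $X$.

Suppose that the lemma fails. Then there is a sequence of data $(\Omega,A,u,w,b,S)$ for which \eqref{var} is at most $\delta b$ whenever $\norm X_\infty\le\epsilon$, with $\delta\to0$. We suppress the index of the sequence, and $o(1)$ refers to it.

\emph{Step 1.} Let $H$ vanish outside $\cR$, with $\abs H\le\abs{Du}/b$ and $\norm H_{L^2}\le C$. We claim that
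\begin{equation}\label{small}
\int H\cdot Dw_{X_0}=o(1)
\end{equation}
for all $X_0$ vanishing outside $\cR$ with $\norm{X_0}_\infty\le\epsilon/4$.

Define $\varphi\in V$ by $a_{X_0}(\varphi,\phi)=\int H\cdot D\phi$ for all $\phi\in V$. For $0<t\le1$ put
\[
Y=\{x\in\cR:\abs{Du}>tb\abs{D\varphi}\},\qquad \beta(t)=(tb)^{-1}\norm{Du}_{L^2(\cR\setminus Y)} .
\]
Summing a geometric series under the integral sign gives $\sum_{k\ge1}\beta(2^{-k})^2\le\frac43\norm{D\varphi}_{L^2}^2\le C$.

Let $\sigma=Du/\abs{Du}$ on $Y$. By the contraction principle, there is $v\in V$ such that
\begin{equation}\label{pucci}
a_{X_0}(\phi,v)-\frac\epsilon2\int_Y(\sigma\cdot D\phi)\abs{Dv}=a(\phi,w)\quad\text{for all }\phi\in V.
\end{equation}
Then $v=w_X$ for $X\xi=X_0\xi-\frac\epsilon21_Y(\sigma\cdot\xi)Dv/\abs{Dv}$, where $0/0=0$. We have $\norm X_\infty\le\epsilon$, so \eqref{var} gives
\[
\delta b\ge\frac\epsilon4\int_Y\abs{Du}\abs{Dv}-\frac\epsilon4\int_{\cR\setminus Y}\abs{Du}\abs{Dv}.
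\]
The last integral is at most $Ctb\beta(t)$. Therefore $\int_\cR\abs{Du}\abs{Dv}\le Cb(\delta+t\beta(t))$.

Take $\phi=\varphi$ in \eqref{pucci}. Since $a(\varphi,w)=\int H\cdot Dw_{X_0}$, we obtain
\[
\Bigl|\int H\cdot Dw_{X_0}\Bigr|\le\int\abs H\abs{Dv}+\int_Y\abs{D\varphi}\abs{Dv}
\le\frac2{tb}\int_\cR\abs{Du}\abs{Dv}\le C\Bigl(\frac\delta t+\beta(t)\Bigr).
\]
Given $K$, some $t=2^{-k}$ with $1\le k\le K$ has $\beta(t)\le CK^{-1/2}$. So the left side is at most $C(2^K\delta+K^{-1/2})$ for every $K$. This proves \eqref{small}.

\emph{Step 2.} Let $X$ vanish outside $\cR$, and let $A+X$ be bounded and elliptic uniformly along the sequence. We do not require $X$ to be small. The complexified forms of $A+sX$ are uniformly coercive for $s$ in a fixed complex neighborhood of $[0,1]$. The functions $s\mapsto\int H\cdot Dw_{sX}$ are holomorphic and uniformly bounded there. By Step~1 they tend to zero for small real $s$. By Vitali's theorem they tend to zero at $s=1$.

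We apply this with $H$ a small multiple of $X\,Du$, and with $H=1_SDw_X/\abs{Dw_X}$. Together with \eqref{var} and \eqref{outer}, it gives
\begin{equation}\label{contra}
\norm{Dw_X}_{L^2(\bR^n\setminus B_2)}\ge c_*-o(1),\qquad\int_S\abs{Dw_X}=o(1),
\end{equation}
where $c_*>0$ does not depend on $X$. Passing to a subsequence, we may assume that $\gamma(3/2)$ either stays away from zero or tends to zero. In each case we choose an $X$ that contradicts \eqref{contra}.

\emph{Step 3: $\gamma(3/2)$ is bounded below.} We insert an insulating shell. Let $\Sigma=\{3/2<\abs x<2\}$, $X=1_\Sigma(\tau I-A)$ with $0<\tau<1$, and $v=w_X$. The constants in this step do not depend on $\tau$.

Take $\eta\in C_c^\infty(B_{3/2})$ equal to $1$ on $B_1$, and put $z=v-\eta w$. For $\phi\in V$ we have $a_X(\phi,z)=[\phi,w]_\eta$. By \eqref{maz}, this is at most $C\norm{D\phi}_{L^2(B_{3/2})}$. Taking $\phi=z$ gives $\norm{Dz}_{L^2(\bR^n\setminus\Sigma)}\le C$. We use \eqref{maz} inside the shell's inner sphere and Sobolev's inequality outside its outer sphere. The trace theorem then gives $\norm v_{L^2(\partial\Sigma)}\le C$.

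Let $h$ be harmonic in $\Sigma$ with boundary values $\abs v$. The function $(\pm v^i-h)_+$ lies in $W_0^{1,2}(\Sigma)$ and is dominated by $\abs{v^i}$, so it lies in $Y_0^{1,2}(\Omega)$. Testing with it the Laplace equations for $v^i$ and $h$ shows that $\abs{v^i}\le h$. Hence $\norm v_{L^2(\Sigma)}\le C$.

Finally, test the equation for $v$ with $\psi^2v$, where $\psi=0$ on $B_{3/2}$ and $\psi=1$ outside $B_2$. This gives
\[
\int_{\bR^n\setminus B_2}\abs{Dv}^2\le C\tau\int_\Sigma\abs v^2\le C\tau ,
\]
which contradicts \eqref{contra} for a fixed small $\tau$.

\emph{Step 4: $\gamma(3/2)\to0$.} Let $X=1_\cR(I-A)$ and $v=w_X$. Along a subsequence, $v$ converges to some $\bar v$, weakly in $W^{1,2}(\cR)$ and strongly in $L^2(\cR)$. The potential $P$ of $\overline{B_{3/2}}\setminus\Omega$ tends to zero in $Y^{1,2}$, and $0\le P\le1$.

Let $\cR_1=\{\lambda<\abs x<3/2\}$. Testing with $(1-P)\phi$, where $\phi\in C_c^\infty(\cR_1)^m$, shows that $\bar v$ is harmonic in $\cR_1$. Testing with $\eta^2(v-(1-P)\bar v)$, where $\eta\in C_c^\infty(\cR_1)$, shows that $\int\eta^2\abs{Dv}^2\to\int\eta^2\abs{D\bar v}^2$. So $Dv\to D\bar v$ in $L^2_{loc}(\cR_1)$.

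By \eqref{contra}, $\int_S\abs{D\bar v}\to0$, while $\abs S\ge\abs{B_{2\lambda}}$. Thus $D\bar v$ vanishes on a set of positive measure, and therefore in all of $\cR_1$. Now take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{2\lambda}$. Testing with $(1-\eta)v$ gives
\[
\int_{\bR^n\setminus B_1}\abs{Dv}^2\le C\int_{B_1\setminus B_{2\lambda}}\abs v\abs{Dv}\to0 .
\]
This again contradicts \eqref{contra}.
\end{proof}

Assume (a). By Theorem~\ref{thm1} and Lemma~\ref{baire} in the Appendix, there is $\epsilon\le\nu/4$ such that all $L'$ with $\norm{A'-A}_\infty\le2\epsilon$ satisfy \LB{} with one constant. By Lemma~\ref{cycle}, it remains to prove $(\mathrm H_\kappa)$ and \eqref{half}. We do this for $L$; the argument for $\Lt$ is the same.

\emph{Adding the gains.} Let $\norm{A_0-A}_\infty\le\epsilon$, and let $u$ be a solution of $L_0$ in $B_1$ with $M(1;u)=1$. Let $0<s<1/8$, and suppose that $\ell(u)\ge\kappa$ for a functional
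\[
\ell(\phi)=\fint_{B_s}(g\cdot\phi+sH\cdot D\phi),\qquad\abs g\le1,\quad\abs H\le1 .
\]
Fix $\eta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. For $\norm{A'-A_0}_\infty\le\epsilon$, define $u',w'\in V$ and $J(A')$ by
\[
a'(u',\cdot)=a_0(\eta u,\cdot),\qquad a'(\cdot,w')=\ell,\qquad J(A')=\ell(u')=a'(u',w').
\]
Then $u'$ is a solution of $L'$ in $B_{1/2}$ with bounded energy. By \eqref{mono} and the duality argument for \eqref{ext},
\begin{equation}\label{norms}
J(A')\le C,\qquad M(r;u')\le C\ \ (r\le\tfrac12),\qquad\norm{Dw'}_{L^2(\bR^n\setminus B_r)}\le Cr^{1-n/2}\ \ (2s\le r\le1).
\end{equation}
Call such an $A'$ \emph{favorable} if $J(A')\ge\kappa$. In particular, $A_0$ is favorable.

We claim that for each $\Lambda_1\ge1$ there are $\lambda\in(0,1/4)$ and $C_1$, independent of $s$, $u$ and $A_0$, with the following property. Let $r_i\in[2s/\lambda,1/16]$ satisfy $r_{i+1}\le\lambda r_i/2$. Let $b_i>0$ be such that
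\begin{equation}\label{hyp}
b_i\le E(r_i;u'),\qquad r_i\Bigl(\fint_{B_{r_i}}\abs{Du'}^p\Bigr)^{1/p}\le\Lambda_1b_i\qquad\text{for every favorable }A'.
\end{equation}
Then
\begin{equation}\label{sum}
\sum_ib_i\le C_1 .
\end{equation}

Indeed, by \eqref{hyp} and H\"older's inequality, $r_i\abs{Du'}\ge b_i/2$ on a subset of $B_{r_i}$ of relative measure at least $(2\Lambda_1)^{-q}$. Choose $\lambda$ with $2(2\lambda)^n\le(2\Lambda_1)^{-q}$. Suppose that $A'$ is favorable and equals $A_0$ in $B_{2r_i}\setminus B_{\lambda r_i}$. By \eqref{norms} and \eqref{cacc}, Lemma~\ref{gain} applies to $A'(r_ix)$, $u'(r_ix)$ and $r_i^{n-2}w'(r_ix)$, with $b=b_i/2$. It changes $A'$ in that annulus alone, by at most $\epsilon$, into a tensor $A''$ with
\[
J(A'')=a_0(\eta u,w'')=a'(u',w'')\ge J(A')+cb_i .
\]
So $A''$ is favorable. The annuli are disjoint, and we can treat them one after another, starting from $A_0$. Since $J\le C$, we obtain \eqref{sum}.

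\emph{Proof of $(\mathrm H_\kappa)$, uniformly in $A_0$.} Let $\theta<1/8$. Suppose that $\gamma(1)\le\delta$ and $E(\theta;u)>\kappa$. Take $s=\theta$, $g=0$ and $H=Du/\abs{Du}$. If $A'$ is favorable, then $E(\theta;u')\ge\kappa$. So \eqref{down} gives
\[
\kappa\le CE(r;u')+C_\theta\delta,\qquad4\theta\le r\le1/16 .
\]
If $\delta$ is small in terms of $\theta$ and $\kappa$, then $E(r;u')\ge c\kappa$ for these $r$. By \eqref{cacc}, \eqref{hyp} holds with $b_i=c\kappa$, $\Lambda_1=C/\kappa$ and $r_i=(\lambda/2)^i/16$, as long as $r_i\ge2\theta/\lambda$. The number of these radii tends to infinity as $\theta\to0$. For small $\theta$ this contradicts \eqref{sum}.

\emph{Proof of \eqref{half}.} Let $A_0=A$ and suppose that $M(s;u)>1/2$. We must bound $W(s,1)$, and we may assume $s<1/8$. Take $\kappa=1/2$, $g=u/\abs u$ and $H=0$. For favorable $A'$, \eqref{mono} gives $M(r;u')\ge c$ when $s\le r\le1/2$. By the preceding paragraph and Lemma~\ref{Dlem}, all these operators $L'$ satisfy \eqref{D} with the same $\theta$ and $C$. Put
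\[
\rho_j=\theta^j/8,\qquad\gamma_j=\gamma(\rho_j),\qquad\tilde\gamma_j=2^{-j}+\sum_{i=0}^j2^{i-j}\gamma_i .
\]
Iterating \eqref{D} gives $E(\rho_j;u')\le C\tilde\gamma_j$. If $\rho_j\ge4s$, then \eqref{RH} and \eqref{low} give
\[
\rho_j\Bigl(\fint_{B_{\rho_j/2}}\abs{Du'}^p\Bigr)^{1/p}\le C\tilde\gamma_j,\qquad E(\rho_j/2;u')\ge c\gamma(\rho_j/4)\ge c\gamma_{j+1}.
\]
Call $j$ \emph{good} if $\gamma_{j+1}\ge\tilde\gamma_j/8$. For good $j$, \eqref{hyp} holds at the radius $\rho_j/2$, with $b=c\gamma_{j+1}$ and a fixed $\Lambda_1$.

Let $k$ be the last index with $\rho_k\ge4s/\lambda$. If there is none, then $W(s,1)\le C$. Otherwise, divide the good $j\le k$ into residue classes modulo an integer $k_0$ with $\theta^{k_0}\le\lambda/2$, and apply \eqref{sum} to each class. The sum of $\gamma_{j+1}$ over the good $j\le k$ is then at most $C$. Therefore
\[
\sum_{j\le k}\gamma_{j+1}\le C+\frac18\sum_{j\le k}\tilde\gamma_j\le C+\frac14\sum_{j\le k}\gamma_j .
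\]
Since $\gamma_0\le C$, it follows that $\sum_{j\le k}\gamma_j\le C$. Hence $W(s,1)\le C$. This proves \eqref{half} and completes the proof of Theorem~\ref{thm2}. \qed

\subsection{Proof of Theorem~\ref{thm3}}

The operator is of the type introduced in \cite{DG,GM}. It lies at the endpoint of Koshelev's condition for H\"older continuity, and we adapt his weighted estimate; see \cite{Ko,BE}. What we need in addition is that \emph{all} of its solutions are bounded.

Let $\omega=x/\abs x$ and $\Pi=I-\omega\otimes\omega$. Define $K\in(0,1)$ by
\[
K^2(n-2)^2=(1-K^2)(n-1).
\]
The matrices $\xi_1=\Pi/\sqrt{n-1}$ and $\xi_2=K\bigl((n-2)\omega\otimes\omega-\Pi\bigr)/\sqrt{n-1}$ are distinct and have norm $1$. Let $\mathcal S(\omega)$ be the reflection of $\bR^{n\times n}$ in the hyperplane $(\xi_1-\xi_2)^\perp$, and set $A=I+K\mathcal S$. This tensor is symmetric, elliptic, even, homogeneous of degree zero, and smooth away from the origin. With $r=\abs x$,
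\[
A\,D\omega=r^{-1}\bigl((1-K^2)\Pi+K^2(n-2)\,\omega\otimes\omega\bigr).
\]
We have $\dv(r^{-1}\Pi)=-(n-1)\omega/r^2$ and $\dv(r^{-1}\omega\otimes\omega)=(n-2)\omega/r^2$. So $L\omega=0$ away from the origin, and also across it because $n\ge3$. Thus (IH) fails. Since $\abs{D\omega}^2=(n-1)/r^2$, so does (WE).

It remains to prove \LB. By the interior estimates for smooth coefficients, $\abs{u(x)}\le CM(x,\rho)$ for $\rho\le\abs x/2$. So it suffices to show that $M(0,r)\le C$ for $r\le1/2$ when $u$ is a solution in $B_1(0)$ with $M(0,1)=1$. The even and odd parts of $u$ are solutions, so we may assume that $u$ is even or odd.

Put $t=\log r$ and $\partial u=rDu=(u_t,\nabla_\omega u)$. Let $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the unit sphere. Let $\bar u(t)$ be the spherical mean of $u$, and put $v=u-\bar u$. Write $\sigma=A\,\partial u=\partial u+h$, so that $\abs h=K\abs{\partial u}$. The radial part $\sigma^r$ has mean zero, because the flux through each sphere vanishes. Hence the radial part of $h$ has mean $-\bar u_t$. Subtracting this mean from $h$, we get
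\[
\sigma=\partial v+\tilde h,\qquad\norm{\tilde h}^2=K^2\norm{\partial v}^2-(1-K^2)\norm{\bar u_t}^2 .
\]
In particular, $\norm{\tilde h}\le K\norm{\partial v}$ and $\abs{\bar u_t}\le C\norm{\partial v}$.

Let $I(t)=\langle\sigma^r,v\rangle=r^{2-n}\int_{B_r}A\,Du\cdot Du\ge0$. The equation gives $I'=\langle\partial v+\tilde h,z\rangle$, where $z=(v_t-(n-2)v,\nabla_\omega v)$. We use
\[
\langle\tilde h,z\rangle\ge-\tfrac12\norm{\partial v}^2-\tfrac12K^2\norm z^2,\qquad
\norm z^2=\norm{\partial v}^2-(n-2)(\norm v^2)'+(n-2)^2\norm v^2 .
\]
By the choice of $K$, the function $\Psi=I+\frac12(n-2)(1-K^2)\norm v^2$ satisfies
\[
\Psi'\ge\tfrac12(1-K^2)\bigl(\norm{\partial v}^2-(n-1)\norm v^2\bigr)\ge0 .
\]
Also $\Psi\le C$ at $r=1/2$. Hence $\norm v\le C$ for $r\le1/2$. If $u$ is odd, then $u=v$ and we are done.

If $u$ is even, then $v$ contains only spherical harmonics of degree at least two, so $\norm{\nabla_\omega v}^2\ge2n\norm v^2$. Thus $\Psi'\ge c\norm{\partial v}^2\ge c'\Psi$. It follows that $\int_{t-1}^t\norm{\partial v}^2\le C\Psi(t)\le Ce^{c't}$. So $\bar u_t$ is integrable at $-\infty$, and $\abs{\bar u}\le C$. Theorems~\ref{thm1} and~\ref{thm2} complete the proof. \qed

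\section{Appendix}

\begin{lemma}\label{baire}
Let $0<\epsilon<\nu$ and $\mathcal X=\{A':\norm{A'-A}_\infty\le\epsilon\}$. If every $A'\in\mathcal X$ satisfies \LB, then they all do so with one constant.
\end{lemma}

\begin{proof}
The set $\mathcal X$ is complete for the metric $\int\abs{A'-A''}e^{-\abs x}dx$. The subset $\mathcal X_N$ on which \LB{} holds with constant $N$ is closed, by \eqref{repl} and dominated convergence. By Baire's theorem, some $\mathcal X_N$ contains a neighborhood of some $A_*$. Hence there are $r_0>0$ and $s\ge1$ such that, for every $A'\in\mathcal X$, the following two tensors lie in $\mathcal X_N$:
\begin{itemize}
\item the tensor equal to $A'$ on any given ball of radius $r_0$, and to $A_*$ elsewhere;
\item the tensor $\tilde A$ equal to $A_*$ on $B_s(0)$, and to $A'$ elsewhere.
\end{itemize}
By the first fact and Remark~\ref{cover}, \LB{} holds uniformly on $\mathcal X$ for any bounded range of radii. This settles the case $R_{max}<\infty$.

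Let $R_{max}=\infty$, and let $u$ be a solution of $L'$ in $B_R(x)$ with $R$ large and $M(x,R;u)=1$. It suffices to prove $M(x,1;u)\le C$; the adjoint is treated in the same way. If $\abs x>R/4$, then $B_{R/8}(x)$ misses $B_s(0)$, and we use \LB{} for $\tilde L$.

Suppose that $\abs x\le R/4$, and put $\mu=\norm{Du}_{L^2(B_s(0))}$. By \eqref{repl}, $u=\tilde u+z$, where $\tilde u$ is a solution of $\tilde L$ in $B_R(x)$ and $M(y,\rho;z)\le C\rho^{1-n/2}\mu$ for all $y$ and $\rho$. Applying \LB{} to $\tilde u$ gives
\begin{equation}\label{last}
M(y,\rho;u)\le N+CN\rho^{1-n/2}\mu\quad\text{whenever }B_\rho(y)\subset B_{R/2}(x).
\end{equation}
Let $h(r)=\int_{B_r(0)}\abs{u(y)}^2\abs y^{-2}dy$. The inequalities of Hardy and Caccioppoli give $h(r)\le C(h(2r)-h(r))$. By Widman's hole filling and \eqref{cacc}, there is $\alpha>0$ such that
\[
\mu\le Ch(2s)^{1/2}\le C(s/\rho)^\alpha\rho^{n/2-1}M(0,\rho;u),\qquad4s\le\rho\le R/4 .
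\]
Insert \eqref{last} with $y=0$, and fix $\rho$ so large that the resulting multiple of $\mu$ can be absorbed. This gives $\mu\le C$ for all $R\ge4\rho$. Now \eqref{last} for the ball $B_1(x)$ finishes the proof.
\end{proof}

\end{document}
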